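\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\begin{document}

\title{Red supershift and instability\\ of static solutions with radial dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider static spherically symmetric solutions of the Einstein equations with counter-streaming radial flows, in which a region of very large redshift replaces the event horizon. For any mixture of massive, null and tachyonic flows we prove that the horizon is absent. We find the maximal redshift, including its prefactor, with a relative error of the order of the flow intensity. We then show that these solutions are unstable. For dilute flows of every type there is a growing spherical mode, whose rate tends to the surface gravity $1/(4M)$ of the missing horizon. For null flows we prove in the nonlinear theory that a weak ingoing pulse creates a trapped sphere before the center can react. If the flows end on a highly redshifted core close to the gravitational radius, the critical mass of the pulse is asymptotically $M|g_{tt}|$, with $g_{tt}$ taken on the core. In the Milky Way model with a Planck core this mass is about $2\cdot10^{-61}$\,kg.
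\end{abstract}

\section{Introduction}

In \cite{rdm} Nikitin introduced the model of radial dark matter (RDM), where a central object emits and absorbs two $T$-conjugate geodesic flows. Far from the center the flows give flat rotation curves. Near the gravitational radius $r_s=2M$ they prevent the formation of a horizon. Instead, the function $A=-g_{tt}$ falls to an exponentially small minimum, an effect called red supershift. These conclusions were obtained by numerical integration and by matching of dominant terms, with the constant in the exponent taken from the numerics. The present work proves them in a sharp form and determines whether the horizon stays absent when the solution is perturbed.

For null flows the static problem had been solved earlier. Date \cite{date} found a first integral, Kramer \cite{kramer} a particular solution and Gergely \cite{gergely} the general one, which has no horizon and has a negative central mass. The equations for mixtures of flows were written down and studied numerically in \cite{topics}. The singular center has been replaced by a wormhole \cite{wormhole} and by a Planck core \cite{planck}. Isotropic fluids have similar solutions, found by Zurek and Page \cite{zp} and classified by Anastopoulos and Savvidou \cite{as}. That classification does not cover a purely radial pressure.

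Concerning stability, Eardley \cite{eardley} and Ori and Poisson \cite{op} showed that infalling matter turns a white hole into a black one on the time scale $4M$. In \cite{white,planck} the RDM solution is proposed as a stable variant of a white hole, on the ground that it is stationary. For the isotropic radiation fluid, Laguna, Guerrero and Kokkotas \cite{lgk} recently found a radial instability from Chandrasekhar's pulsation equation, and Laguna \cite{laguna} followed the collapse of singular polytropes numerically. For other horizonless objects, collapse under weak accretion has been argued from the hoop conjecture \cite{amy}. We know of no perturbation analysis of the RDM solutions, even in the null case.

Our results are the following. Here $\eta$ is the total intensity of the flows, denoted $c_4$ in \cite{rdm}.
\begin{itemize}
\item For every mixture and every intensity, $rA$ has an explicit positive lower bound and no horizon occurs (Theorem 1).
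\item For small $\eta$ the minimum of $A$ equals $K\eta^{-1/2}e^{-1/(2\eta)}(1+O(\eta))$, where $K$ is an explicit function of the composition (Theorem 2).
\item For small $\eta$ and every composition, the solution with a reflecting core in the supershift region has a growing mode. Its rate tends to $1/(4M)$, so it does not become small when the matter is diluted (Theorem 3).
\item For null flows of any intensity, we give explicit upper and lower bounds on the ingoing energy that creates a trapped sphere. They do not depend on the nature of the core. In the regime of the Planck core they coincide asymptotically (Theorem 4 and Corollary).
\end{itemize}
For purely null flows the first two statements can also be extracted from the solution in \cite{gergely}. The last two show that neither a steady outflow nor a negative central mass removes Eardley's instability.

In Sec.~\ref{static} we derive the equations and analyze the static solutions. Sec.~\ref{linear} treats linear perturbations and Sec.~\ref{nonlinear} the nonlinear problem. In Sec.~\ref{galaxy} the formulae are evaluated for the Milky Way.

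\section{Integrating the field equations}\label{static}

We set $G_N=c=1$ and use the line element
\begin{equation}
ds^2=-A\,dt^2+B\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),
\end{equation}
with $a=\log A$, $b=\log B$, $x=\log r$, $N=\sqrt{A/B}$ and the mass function $m=r(1-1/B)/2$. Coordinate subscripts on scalar functions denote derivatives.

The matter consists of finitely many pairs of outgoing $(+)$ and ingoing $(-)$ geodesic flows, labeled by $j$. Each flow contributes $\rho u^\mu u^\nu$ to $T^{\mu\nu}$. The constant $\gamma_j=u_\mu u^\mu$ is negative, zero or positive for massive, null or tachyonic matter. We describe a flow by its energy per particle $E$, its local speed $V$ and its particle flux $J$:
\begin{equation}
u^t=\frac EA,\quad u^r=\pm\frac{EV}{\sqrt{AB}},\quad V=\sqrt{1+\frac{\gamma_jA}{E^2}},\quad 8\pi r^2\rho EV=\frac{\eta_j}2J.
\end{equation}
The constants $\eta_j>0$ are the intensities. We put $\eta=\sum_j\eta_j$ and $\langle X\rangle=\frac12\sum_{j,\pm}\eta_jX_{j\pm}$. The geodesic and continuity equations are
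\begin{equation}
(\partial_t\pm NV\partial_r)E=\frac E2\,(a_t-V^2b_t),\qquad \partial_t\frac J{NV}\pm\partial_rJ=0,\label{matter}
\end{equation}
and the $rr$, $tt$ and $tr$ Einstein equations are
\begin{equation}
ra_r=B-1+\frac BA\langle JEV\rangle,\quad rb_r=1-B+\frac BA\Big\langle\frac{JE}V\Big\rangle,\quad rNb_t=-\langle\pm JE\rangle.\label{einstein}
\end{equation}

In a static $T$-symmetric solution $E$ and $J$ are constant, and we normalize them to $1$. Then $V_j=\sqrt{1+\gamma_jA}$ and
\begin{equation}
\begin{gathered}
a_x=B-1+BF/A,\qquad b_x=1-B+BG/A,\\
F(A)=\sum_j\eta_jV_j,\qquad G(A)=\sum_j\eta_j/V_j.
\end{gathered}\label{ode}
\end{equation}
For one pair this is the system of \cite{rdm}, with $c_4=\eta$ and $c_5=\gamma_1$.

\paragraph*{Basic identities.} Introduce
\begin{equation}
W=A+F,\qquad \sigma=\log(rA),\qquad Y=W^2B/A,
\end{equation}
and let a prime denote $d/dA$. Since $F-G=2AF'$, we have $2(W-AW')=F+G$. The equations (\ref{ode}) give
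\begin{equation}
\sigma_x=1+a_x=BW/A=Y/W,\qquad (a-b)_x=2BW'-2.\label{sigmax}
\end{equation}
Hence $(\log Y)_x=2AW'a_x/W-(a-b)_x=(F+G)/W$. The variable $\sigma$ increases with $r$, and
\begin{equation}
\frac{dY}{d\sigma}=F+G=\eta\,(2+H),\qquad H(A)=\sum_j\frac{\eta_j}\eta\,\frac{(V_j-1)^2}{V_j}\ge0.\label{Y}
\end{equation}
For null flows $H=0$, and (\ref{Y}) reduces to Date's first integral \cite{date,gergely}. For the other types it gives an inequality whose defect is quadratic in small $A$.

We also need the tortoise coordinate $z$, defined by $dz=dr/N$, and the functions $p=rN$, $L=r/\sqrt Y$. The formulae above give $(\log p)_x=BW'$ and $(\log L)_x=AW'/W$. Therefore
\begin{equation}
p=WL,\qquad \sigma_z=\frac1L,\qquad p_z=AW',\qquad \frac{dL}{d\sigma}=\frac{W'e^\sigma}{Y^{3/2}}.\label{pL}
\end{equation}

\paragraph*{Theorem 1 (absence of the horizon).} {\it Let $A$, $B$ and all $V_j$ be positive at $r=R$. Let $(r_0,R]$ be the maximal interval on which the solution of (\ref{ode}) exists with these properties. On this interval
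\begin{equation}
rA\ge RA(R)\,e^{-Y(R)/(2\eta)},\qquad AB\le Y(R).\label{bound}
\end{equation}
If all $\gamma_j\ge0$, then $r_0=0$ and $m$ tends there to a finite negative limit. Otherwise $r_0>0$, and it is a turning point of a massive flow. If $a_x(R)>0$, then $A$ has exactly one critical point $r_3$ in $(r_0,R]$, which is a minimum.}

\paragraph*{Proof.} Integrating (\ref{Y}), we get $0<Y\le Y(R)-2\eta(\sigma(R)-\sigma)$, which is the first inequality. The second follows from $W\ge A$. The monotone function $rA$ thus has a finite positive limit at $r_0$.

The second equation in (\ref{ode}) can be written as $(r/B)_r=1-G/A$. Suppose that $r_0>0$ and all $V_j$ have positive limits. Then $r/B$ has a finite limit, positive by (\ref{bound}), and the solution can be continued. So a positive $r_0$ is a zero of some $V_j$, which requires $\gamma_j<0$.

If $r_0=0$, then $A\to\infty$, which requires all $\gamma_j\ge0$. In this case $G/A\to0$, and $r/B$ tends to a finite limit $-2m(0)\ge0$. If this limit were zero, we would have $B\to1$. Then $\sigma_x\ge B$ would give $\sigma\to-\infty$, contrary to (\ref{bound}).

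Where $a_x=Y/W-1$ vanishes, $a_{xx}=(F+G)/W>0$. Every critical point is thus a strict minimum, so there is at most one. In both cases above $A$ exceeds $A(R)$ near $r_0$, so a minimum exists if $a_x(R)>0$. \hfill$\square$

\paragraph*{Dilute solutions.} We now consider solutions which pass through a Schwarzschild regime. Take a radius $R$ where $B=2$, and define $r_s=2M=2m(R)=R/2$. We use $r_s$ as the unit of length and normalize the time as in the Schwarzschild metric:
\begin{equation}
r_s=1,\qquad A(2)=1/2,\qquad B(2)=2.\label{norm}
\end{equation}
At $r=2$ we then have $\sigma=0$, $p=1$, $a_x>0$ and $Y=(1+2F(1/2))^2$.

Fix $\Lambda\ge1$. We call the solution {\it dilute} up to a radius $r_1\ge2$ if
\begin{equation}
|\gamma_j|\le\Lambda,\qquad A(r_1)\le\Lambda,\qquad V_j(r_1)\ge1/\Lambda,
\end{equation}
and $\eta$ is sufficiently small in terms of $\Lambda$. The constants $C$ and those in $O(\cdot)$ below depend only on $\Lambda$. For $0\le A\le A(r_1)$ we have
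\begin{equation}
W'=1+O(\eta),\quad W\ge W(0)=\eta,\quad H=O(A^2),\quad H'=O(A).
\end{equation}

\paragraph*{Theorem 2 (supershift law).} {\it For a dilute solution, uniformly on $r_3\le r\le2$,
\begin{equation}
L=1+e^\sigma+O(\eta),\qquad Y=1+2\eta\sigma+O(\eta).\label{uniform}
\end{equation}
The position and the value of the minimum of $A$ are
\begin{gather}
r_3=\sqrt\eta\,(1+O(\eta)),\qquad A_3=\frac K{\sqrt\eta}\,e^{-1/(2\eta)}\,(1+O(\eta)),\label{A3}\\
\log K=\frac12-\frac{2F(1/2)}\eta+\frac I2,\qquad I=\int_0^{1/2}\frac{H(A)\,dA}{A(1-A)}.
\end{gather}
On $r_3\le r\le1/2$, with relative errors $O(e^{-1/(4\eta)})$,
\begin{equation}
A=A_3\,\frac{r_3}r\,\exp\frac{r^2-r_3^2}{2r_3^2},\qquad B=\frac{r^2A}{\eta\,r_3^2}.\label{inner}
\end{equation}}

\paragraph*{Proof.} On $[r_3,2]$ we have $a_x\ge0$, so $A\le1/2$ and $Y\ge W\ge\eta$. From (\ref{Y}), $Y=1+O(\eta(1+|\sigma|))$. At $r_3$ we have $Y=W\le1/2+O(\eta)$. Therefore $\sigma_3=\sigma(r_3)$ lies below $\sigma_*=3\log\eta$.

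Now integrate the last equation in (\ref{pL}) from $\sigma=0$, where $L=2+O(\eta)$. For $\sigma\ge\sigma_*$ the integrand is $e^\sigma(1+O(\eta(1+|\sigma|)))$. For $\sigma<\sigma_*$ it is at most $2\eta^{-3/2}e^\sigma$, and this range contributes $O(\eta^{3/2})$. This proves the formula for $L$.

Since $A=e^\sigma/(L\sqrt Y)$, we obtain
\begin{equation}
\begin{aligned}
A&=\frac{e^\sigma}{1+e^\sigma}\,\big(1+O(\eta(1+|\sigma|))\big)&&\text{for }\sigma\ge\sigma_*,\\
A&\le2\eta^{-1/2}e^\sigma&&\text{for }\sigma<\sigma_*.
\end{aligned}\label{Aest}
\end{equation}
The bounds on $H$ and $H'$ then give
\begin{equation}
\int_{\sigma_3}^0H\,d\sigma=\int_{-\infty}^0H\Big(\frac{e^\sigma}{1+e^\sigma}\Big)d\sigma+O(\eta)=I+O(\eta).
\end{equation}
With (\ref{Y}) this proves the formula for $Y$. At $r_3$ we have $Y=W(A_3)=\eta+O(\eta^2)$ by (\ref{Aest}), so
\begin{equation}
\eta=1+4F(1/2)+2\eta\sigma_3-\eta I+O(\eta^2).
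\end{equation}
Hence $\sigma_3=-1/(2\eta)+\log K+O(\eta)$. The relations $r=L\sqrt Y$ and $A=e^\sigma/r$ now give (\ref{A3}).

For $r\le1/2$ we have $Y\le1/4+O(\eta)$, and thus $\sigma\le-1/(3\eta)$. In this range $A$, $L-L(r_3)$ and $\int_{\sigma_3}^\sigma H\,d\sigma$ are all $O(\eta^{-3/2}e^{-1/(3\eta)})$. Up to such errors, multiplied by fixed powers of $1/\eta$,
\[
W=\eta,\qquad Y=\eta r^2/r_3^2,\qquad \sigma-\sigma_3=(Y-\eta)/(2\eta).
\]
Substitution into $A=e^\sigma/r$ and $B=YA/W^2$ gives (\ref{inner}). \hfill$\square$

\medskip
The first bound in (\ref{bound}) is therefore sharp up to a constant factor. The composition enters (\ref{A3}) only through $K$, which equals $e^{-3/2}$ for null flows. Three further consequences will be used in Sec.~\ref{galaxy}.
\begin{itemize}
\item The maximum of $B=YA/W^2$ is asymptotically $1/(4\eta)$ and is reached at $A\approx\eta$, $r\approx1$. This is the point $r_2$ of \cite{rdm}.
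\item The light travel time from $r_2$ to $r_3$ is $\int L\,d\sigma=1/(2\eta)+O(\log(1/\eta))$.
\item The inner circular orbits, where $0\le a_x\le2$, end at $Y=3W$, that is, at $r_{2b}\approx\sqrt3\,r_3$.
\end{itemize}

\section{Structure of linear perturbations}\label{linear}

Consider a dilute solution on $r_c\le r\le r_1$, where $r_3\le r_c<2$ is the radius of a core, and put $A_c=A(r_c)$. The core reflects each ingoing flow into its outgoing partner. At $r_1$ the ingoing flows are kept unchanged, as measured by the local clock. We look for perturbations proportional to $e^{\lambda t}$ and write
\begin{equation}
\begin{gathered}
h=\delta a-\delta b,\qquad \beta=\delta b,\qquad g=A\beta,\\
\chi=\delta E,\qquad q=\delta(JE),\qquad \nu=\delta V/V.
\end{gathered}
\end{equation}
The last three quantities carry the indices $j\pm$. Linearization of (\ref{matter}) gives
\begin{equation}
\begin{gathered}
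(\lambda\pm V\partial_z)\chi=\frac\lambda2(h-\gamma g),\qquad \nu=\frac\gamma{2V^2}(Ah+g-2A\chi),\\
(\lambda\pm V\partial_z)q=\lambda\Big(h-\frac{\gamma g}2+\nu\Big).
\end{gathered}\label{transport}
\end{equation}
Define the relative net energy flux and a weight function by
\begin{equation}
Q=\sum_j\frac{\eta_j}\eta(q_{j+}-q_{j-}),\qquad \omega=\frac{\eta AW'}{p^2}=-\Big(\frac\eta p\Big)_z.
\end{equation}
The third equation in (\ref{einstein}) and the difference of the first two become
\begin{equation}
\beta=-\frac{\eta\,Q}{2\lambda p},\qquad h_z=-\frac{\omega Q}\lambda+\frac Ap\Big\langle\frac\gamma V(q-2\chi-\nu)\Big\rangle.\label{field}
\end{equation}
We fix the time coordinate by $\delta a(z_1)=0$. The boundary conditions are then
\begin{equation}
\begin{aligned}
&\chi_{j+}=\chi_{j-},\quad q_{j+}=q_{j-}&&\text{at }z_c,\\
&\chi_{j-}=q_{j-}=0,\quad h=-\beta&&\text{at }z_1.
\end{aligned}\label{bc}
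\end{equation}

For $\lambda\ne0$ the remaining Einstein equations follow. Indeed, let $Z^\mu_\nu$ be the perturbation of the Einstein tensor minus $8\pi\,\delta T^\mu_\nu$. It is conserved by (\ref{transport}), and (\ref{field}) states that $Z^r_t=0$ and $Z^t_t+Z^r_r=0$. The $t$-component of the conservation law gives $\lambda Z^t_t=0$. The $r$-component then gives $Z^\theta_\theta=0$.

\paragraph*{The mechanism.} For null flows, (\ref{transport}) and (\ref{field}) reduce to $Q_{zz}+2\omega Q=\lambda^2Q$. We will see that $2\omega$ tends to $1/(2\cosh^2(z/2))$, a P\"oschl--Teller well \cite{pt} centered at $r_2$. Its depth does not depend on $\eta$, because the blueshift at $r_2$ compensates the low intensity. Its bound state has $\lambda=1/2$. For the other types of matter we work with the full system, as a perturbation of this limit.

\paragraph*{Theorem 3 (growing mode).} {\it For every $\Lambda\ge1$ and $\delta>0$ there is $\delta'>0$ with the following property. If a solution is dilute up to $r_1$ and
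\begin{equation}
A_c\le\delta'\eta,\qquad \eta\log(r_1/\eta)\le\delta',
\end{equation}
then (\ref{transport}), (\ref{field}), (\ref{bc}) have a smooth solution with $\delta m\not\equiv0$ and a real $\lambda>0$ such that $|4M\lambda-1|<\delta$.}

\paragraph*{Proof.} It suffices to consider a sequence of solutions with $\eta\to0$, $A_c/\eta\to0$ and $\eta\log(r_1/\eta)\to0$, and to find modes with $\lambda\to1/2$. We take $\lambda\in[1/4,1]$, and all estimates are uniform in this interval. The supremum norm is denoted by $\|\cdot\|$.

\medskip\noindent{\it Step 1: the background.} Put $z=0$ at the point where $A=\eta$. As long as $A/\eta$ stays in a compact subset of $(0,\infty)$, we have $\sigma=O(\log(1/\eta))$. By (\ref{uniform}), $L$, $Y$ and $r$ then tend to $1$. Also $p=(\eta+A)(1+o(1))$, so $a_z=1/L-p/r^2\to1$. It follows that $z_c\to-\infty$, $z_1\to\infty$, and locally uniformly
\begin{equation}
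A/\eta\to e^z,\qquad \omega\to\omega_0=\frac1{4\cosh^2(z/2)}.
\end{equation}
The functions $L$ and $p$ increase with $r$. On the whole interval, therefore, both $A/p$ and $\eta/p$ are at most $W/p=1/L\le1+O(\eta)$. In particular $\int\omega\,dz\le1+O(\eta)$, while $\int\omega_0\,dz=1$. Extending $\omega$ by zero, we conclude that $\omega\to\omega_0$ in $L^1(\mathbb R)$.

Finally, $p(z_c)\ge\eta/2$. Since $p=rW/\sqrt Y$ and $Y\ge1$ for $r\ge2$, we also have $1\le p(z_1)\le Cr_1$. With $p_z=AW'$ this gives
\begin{equation}
\int_{z_c}^{z_1}\frac Ap\,dz\le C\log(r_1/\eta).\label{logint}
\end{equation}

\medskip\noindent{\it Step 2: reduction to one function.} Let $h$ belong to the space $C_b(\mathbb R)$ of bounded continuous functions, and for the moment let $g$ be an arbitrary continuous function on $[z_c,z_1]$. Solve (\ref{transport}) with the conditions on $\chi,q$ in (\ref{bc}), first for the ingoing and then for the outgoing flows.

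The speeds lie between positive constants. A solution of $(\lambda\pm V\partial_z)y=\psi$ with the value $y_e$ at the entrance point $z_e$ of the flow therefore satisfies
\begin{equation}
|y(z)|\le|y_e|\,e^{-|z-z_e|/C}+C\int_{z_c}^{z_1}e^{-|z-z'|/C}|\psi(z')|\,dz'.\label{duhamel}
\end{equation}
Thus $\chi,\nu,q$ are bounded by $C(\|h\|+\|g\|)$. The function $\beta$ given by (\ref{field}) obeys $\|A\beta\|\le C\eta(\|h\|+\|g\|)$. By the contraction principle the condition $g=A\beta$ determines $g$ as a linear function of $h$, with $\|g\|\le C\eta\|h\|$. With this $g$ define
\begin{equation}
({\cal M}_\lambda h)(z)=-\beta(z_1)+\int_z^{z_1}\Big(\frac{\omega Q}\lambda-\frac Ap\Big\langle\frac\gamma V(q-2\chi-\nu)\Big\rangle\Big)dz',\label{M}
\end{equation}
extended by constants outside $[z_c,z_1]$. This is a real bounded operator on $C_b(\mathbb R)$, continuous in $\lambda$ in the operator norm. Its fixed points solve (\ref{transport}), (\ref{field}), (\ref{bc}). They are smooth on $[z_c,z_1]$, as solutions of a regular linear system of ordinary differential equations.

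\medskip\noindent{\it Step 3: the limit operator.} Put
\begin{equation}
\begin{gathered}
q^0_\pm(z)=\lambda\int_0^\infty e^{-\lambda y}h(z\mp y)\,dy,\qquad Q^0=q^0_+-q^0_-,\\
({\cal M}^0_\lambda h)(z)=\frac1\lambda\int_z^\infty\omega_0Q^0\,dz'.
\end{gathered}
\end{equation}
Then $(\lambda\pm\partial_z)q^0_\pm=\lambda h$, and $q^0_\pm$, $\partial_zq^0_\pm$ are bounded by $C\|h\|$. We have $|V-1|\le CA$ and $|\nu|\le C(A+\eta)\|h\|$. So the difference $q-q^0$ satisfies a transport equation with a source bounded by $C(A+\eta)\|h\|$ and an entrance value bounded by $C\|h\|$. By (\ref{duhamel}), $|Q-Q^0|\le C\Theta\|h\|$, where
\begin{equation}
\Theta(z)=e^{-(z-z_c)/C}+e^{-(z_1-z)/C}+\eta+\int_{z_c}^{z_1}e^{-|z-z'|/C}A(z')\,dz'.
\end{equation}
The function $\Theta$ is uniformly bounded on $[z_c,z_1]$. It tends to zero pointwise, since $A\le\Lambda$ and $A\to0$ pointwise. By Step 1, $\int\omega\Theta\,dz\to0$.

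Further, $|\beta(z_1)|\le C\eta\|h\|$. By (\ref{logint}), the last term in (\ref{M}) contributes at most $C\eta\log(r_1/\eta)\|h\|$. Together with $\omega\to\omega_0$ in $L^1$, these estimates give
\begin{equation}
\|{\cal M}_\lambda-{\cal M}^0_\lambda\|\to0.\label{conv}
\end{equation}

\medskip\noindent{\it Step 4: the spectrum.} Write ${\cal M}^0_\lambda={\cal S}{\cal T}$. Here ${\cal T}h=Q^0/\lambda$ maps $C_b$ to $L^2(\omega_0dz)$, and ${\cal S}\psi=\int_z^\infty\omega_0\psi\,dz'$ maps back. The operators ${\cal ST}$ and ${\cal TS}$ have the same nonzero spectrum, with the same algebraic multiplicities. Integration by parts gives
\begin{equation}
{\cal TS}\psi=\frac1\lambda\int e^{-\lambda|z-z'|}\omega_0\psi\,dz'=2(\lambda^2-\partial_z^2)^{-1}\omega_0\psi.
\end{equation}
This is a self-adjoint Hilbert--Schmidt operator with a strictly positive kernel. Its largest eigenvalue is thus simple, and it is the only one with a positive eigenfunction. The function $\psi=\cosh^{-2\lambda}(z/2)$ satisfies
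\[
(\lambda^2-\partial_z^2)\psi=2\lambda(2\lambda+1)\,\omega_0\psi,
\]
so the largest eigenvalue is
\begin{equation}
\mu_0(\lambda)=\frac1{\lambda(2\lambda+1)}.
\end{equation}

An isolated, algebraically simple eigenvalue and its spectral projection depend continuously on a bounded operator \cite{kato}. By (\ref{conv}), ${\cal M}_\lambda$ eventually has a single eigenvalue $\mu(\lambda)$ near $\mu_0(\lambda)$. It is continuous in $\lambda$ and tends to $\mu_0$ uniformly. It is real, because ${\cal M}_\lambda$ is real.

The function $\mu_0-1$ changes sign at $\lambda=1/2$. Hence $\mu(\lambda)=1$ for some $\lambda\to1/2$. The normalized fixed points converge, and $Q$ tends pointwise to a nonzero multiple of $1/\cosh(z/2)$. Therefore $\delta m=r\beta/(2B)$ does not vanish identically, and the mode is not a coordinate effect. \hfill$\square$

\section{Formation of trapped spheres}\label{nonlinear}

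In this section the flows are null and $\eta>0$ is arbitrary. No boundary condition on the core will be needed. The symbols $r,A,B,\sigma,p,L$ refer to the static solution, regarded as functions of $u=t-z$ and $v=t+z$.

Write the perturbed metric as $-\Omega^2du\,dv+\tilde r^2(d\theta^2+\sin^2\theta\,d\phi^2)$, and put $\Phi=\tilde r^2$, $\Psi=\log(\tilde r\Omega^2)$. In these variables the Einstein--null dust equations (see, e.g., \cite{moschidis}) are
\begin{gather}
\Phi_{uv}=-\tfrac12e^\Psi\Phi^{-1/2},\qquad \Psi_{uv}=\tfrac14e^\Psi\Phi^{-3/2},\label{wave}\\
f\equiv8\pi\tilde r^2T_{vv}=\Psi_v\Phi_v-\Phi_{vv},\qquad 8\pi\tilde r^2T_{uu}=\Psi_u\Phi_u-\Phi_{uu}.\label{constraint}
\end{gather}
By (\ref{wave}), the first expression in (\ref{constraint}) does not depend on $u$ and the second does not depend on $v$. These are the conservation laws of the two flows. The static solution is $\Phi=r^2$, $\Psi=\sigma$. By (\ref{pL}) it has $\Phi_v=-\Phi_u=p$, $\Psi_v=1/(2L)$ and $f=\eta/2$. A sphere is trapped if $\Phi_u<0$ and $\Phi_v<0$.

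\paragraph*{Initial data.} We solve (\ref{wave}) in a rectangle $u_0\le u\le u_c$, $0\le v\le v_1$, contained in the static space-time. On the ingoing cone $v=0$ the data are static. On the outgoing cone $u=u_0$ we keep $\Psi=\sigma$ and add a pulse to the ingoing flux,
\begin{equation}
f=\eta/2+\delta f(v),\qquad \delta f\ge0,
\end{equation}
with $\delta f$ smooth and supported in $(0,v_1)$. The function $\Phi$ on this cone is found from (\ref{constraint}), with static values of $\Phi,\Phi_v$ at $v=0$. The energy of the pulse with respect to $\partial_t$ is $\delta M=\frac12\int\delta f\,dv$.

The indices $c$ and $d$ will mark static values at the corners $(u_c,0)$ and $(u_c,v_1)$. The cone $v=0$ reaches the radius $r_c$ at $u=u_c$. If the core lies at or below $r_c$, its reaction therefore cannot affect the interior of the rectangle. Define
\begin{equation}
{\cal E}=\int_0^{v_1}e^{\sigma_c-\sigma(u_c,v)}\,\delta f(v)\,dv,\qquad {\cal E}_0=\frac{r_cA_c}{\sqrt{A_dB_d}}.
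\end{equation}
Since $L$ increases with $r$, a pulse supported in $(0,\Delta)$ satisfies
\begin{equation}
2\,\delta M\,e^{-\Delta/(2L_c)}\le{\cal E}\le2\,\delta M.\label{EM}
\end{equation}

\paragraph*{Theorem 4 (trapping threshold).} {\it
\begin{itemize}
\item[(a)] If ${\cal E}<{\cal E}_0$, the solution is smooth in the whole rectangle and has no trapped spheres there.
\item[(b)] If ${\cal E}>(r_d/r_c)^3{\cal E}_0$, the solution contains a trapped sphere on the cone $u=u_c$, with $v<v_1$ and $\tilde r>r_c$.
\end{itemize}}

As in Christodoulou's work on the scalar field \cite{chr}, the proof rests on monotonicity in null directions. Here it is applied to the difference between the perturbed and the static solution.

\paragraph*{Proof.} Put $w=r^2-\Phi$, $s=\Psi-\sigma$ and $\xi=r/\tilde r$. Subtracting the static equations from (\ref{wave}) and (\ref{constraint}), we obtain the exact relations
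\begin{gather}
w_{uv}=\frac A2(e^s\xi-1),\qquad s_{uv}=\frac A{4r^2}(e^s\xi^3-1),\label{diff}\\
(e^{-\sigma}w_v)_v=e^{-\sigma}(\delta f-s_v\Phi_v).\label{ray}
\end{gather}
Let $v_*\le v_1$ be the supremum of those $v$ for which a smooth solution with $\Phi>0$, $\Phi_v>0$ exists on $[u_0,u_c]\times[0,v]$. Local existence for the characteristic problem gives $v_*>0$. We first work in the region $v<v_*$.

\medskip\noindent{\it Step 1: signs.} On $v=0$ we have $w=s=w_v=0$. On $u=u_0$ we have $s=0$, and so $w_v\ge0$ by (\ref{ray}). The right sides of (\ref{diff}) vanish at $w=s=0$ and increase in both variables. Along the solution they can thus be written as linear combinations of $w$ and $s$ with continuous positive coefficients.

Integration in $u$ and $v$ gives a linear Volterra system, whose Neumann series has only nonnegative terms. Hence $w,s\ge0$. Then (\ref{diff}) gives $w_u,w_v,s_v\ge0$. In particular, $\xi\ge1$ and $\Phi_u=-p-w_u<0$.

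\medskip\noindent{\it Step 2: control of $s$ by $w$.} Since $e^s\ge1$ and $\xi\ge1$,
\[
e^s\xi^3-1=\xi^2(e^s\xi-1)+(\xi+1)(\xi-1)\le3\xi^2(e^s\xi-1).
\]
This means $s_{uv}\le3w_{uv}/(2\Phi)$. We integrate in $u$ and use that $\Phi$ decreases with $u$. The result is
\begin{equation}
0\le s_v\le\frac{3w_v}{2\Phi}.\label{key}
\end{equation}

\medskip\noindent{\it Step 3: continuation.} We have $r_c^2\le\Phi\le r^2$, and (\ref{key}) gives $0\le s\le3w/(2r_c^2)$. So $(\Phi,\Psi)$ stays in a compact set on which the right sides of (\ref{wave}) are smooth. These contain no derivatives. The solution therefore extends smoothly to $v=v_*$, and slightly further if $v_*<v_1$.

Since $\Phi_{uv}<0$, the function $\Phi_v$ is smallest on $u=u_c$. Thus either $\Phi_v>0$ in the whole rectangle, or $\Phi_v(u_c,v_*)=0$.

\medskip\noindent{\it Step 4: growth.} Inserting (\ref{key}) into (\ref{ray}), we get for $v\le v_*$
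\begin{equation}
(e^{-\sigma}w_v)_v\le e^{-\sigma}\delta f,\qquad (\Phi^{3/2}e^{-\sigma}w_v)_v\ge\Phi^{3/2}e^{-\sigma}\delta f.\label{mono}
\end{equation}
We integrate these inequalities along $u=u_c$. Note that $\Phi_v=p-w_v$ and $e^\sigma/p=\sqrt{AB}$, and that $AB$ increases with $r$ by (\ref{ode}).

The first inequality gives $w_v/p\le{\cal E}/{\cal E}_0$. In case (a) this excludes $\Phi_v(u_c,v_*)=0$, which proves the claim.

In case (b) suppose that $v_*=v_1$. The second inequality, with $r_c^2\le\Phi\le r_d^2$, gives at $v_1$
\[
w_v/p\ge(r_c/r_d)^3\,{\cal E}/{\cal E}_0>1.
\]
This contradicts $\Phi_v\ge0$. Hence $v_*<v_1$ and $\Phi_v(u_c,v_*)=0$. At this point $\Phi>r_c^2$ and $\Phi_u<0$, while (\ref{constraint}) gives $\Phi_{vv}=-f<0$. The spheres with slightly larger $v$ are trapped. \hfill$\square$

\medskip
The two bounds differ only by the factor $(r_d/r_c)^3$. The supershift takes place at an almost constant radius, so this factor can be close to $1$ even when $A_c$ is extremely small.

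\paragraph*{Corollary.} {\it Consider null solutions normalized by (\ref{norm}), with $r_c\ge r_3$ and $A_c\le\eta$, in the limit
\[
\eta\to0,\qquad \eta\log(1/A_c)\to0,\qquad \Delta/r_s\to0.
\]
Choose $v_1$ so that $A_d=\sqrt\eta$. Then both bounds of Theorem 4 take the form
\begin{equation}
\delta M_{\rm crit}=MA_c\,(1+o(1)),\label{crit}
\end{equation}
and $v_1=4M\log(\sqrt\eta/A_c)\,(1+o(1))$.}

\paragraph*{Proof.} For $r_c\le r\le r_d$ we have $e^\sigma\le2\sqrt\eta$ and $|\sigma|\le2\log(1/A_c)$. By (\ref{uniform}), $L$, $Y$ and $r$ tend to $1$ uniformly in this range. Also $\sqrt{A_dB_d}=A_d\sqrt{Y_d}/(A_d+\eta)\to1$. Thus ${\cal E}_0=A_c(1+o(1))$, while (\ref{EM}) gives ${\cal E}=(\delta M/M)(1+o(1))$, since $2M=1$. Finally, $v_1=2\int_{\sigma_c}^{\sigma_d}L\,d\sigma$. \hfill$\square$

\medskip
Such a pulse is a small perturbation of the initial data. If the cone $u=u_0$ starts at $r=2r_s$, then (\ref{ray}) with $s=0$ bounds the relative change of $\Phi_v$ on it by $\sqrt{AB}\,\delta M/M$.

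For the solution without a core one may take $r_c=r_3$ and $r_d=2r_s$. Theorems 2 and 4 then show that ${\cal E}>C\,r_s\,\eta^{-3/2}e^{-1/(2\eta)}$ suffices for trapping.

\section{Application to the Milky Way}\label{galaxy}

\paragraph*{Static structure.} The Milky Way model of \cite{rdm} has one tachyonic pair, with $c_5=1$ and $c_4=3.77\cdot10^{-7}$. Its effective gravitational radius is $r_2=1.11\cdot10^{10}$\,m, which we take as $r_s$. The time in \cite{rdm} is normalized at the border of the galaxy. According to the values of $a+b$ listed there, this differs from (\ref{norm}) by about $2\cdot10^{-5}$ in $A$, which we neglect. Table~\ref{tab} compares the leading terms of Theorem 2 with the published numerical values.

\begin{table}[ht]
\centering
\caption{Formulae of Sec.~\ref{static} and the numerical values of \cite{rdm}.}\label{tab}
\vspace{2mm}
\def\arraystretch{1.15}
\begin{tabular}{|c|c|c|c|}
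\hline
quantity&formula&value&value in \cite{rdm}\\ \hline
$b(r_2)$&$-\log(4\eta)$&$13.40$&$13.40$\\
$r_3$&$r_s\sqrt\eta$&$6.8\cdot10^6$\,m&$6.8\cdot10^6$\,m\\
$b(r_3)$&$-1/(2\eta)$&$-1.33\cdot10^6$&$-1.33\cdot10^6$\\
$a(r_3)-b(r_3)$&$\log\eta$&$-14.79$&$-14.79$\\
$r_{2b}$&$r_s\sqrt{3\eta}$&$1.2\cdot10^7$\,m&$1.2\cdot10^7$\,m\\
$b(r_{2b})-b(r_3)$&$1+\frac12\log3$&$1.55$&$1.55$\\
time from $r_2$ to $r_3$&$r_s/(2\eta)$&$1.56$ years&$1.55$ years\\ \hline
\end{tabular}
\end{table}

In \cite{rdm} the supershift is written as $\log A_3\sim-c_{11}/\epsilon$, where $\epsilon=(F(1)+G(1))/2$ is the square of the rotation velocity. When the two normalizations of time agree, (\ref{A3}) gives
\begin{equation}
c_{11}=\frac\epsilon{2\eta}=\frac{2+c_5}{4\sqrt{1+c_5}},
\end{equation}
which is $0.53$ for $c_5=1$.

\paragraph*{Time scales.} For the same parameters, the limiting rate in Theorem 3 corresponds to an $e$-folding time $4M=2r_s\approx74$\,s.

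The Planck core model of \cite{planck} has null flows, with $\eta=4\cdot10^{-7}$, $r_s=1.2\cdot10^{10}$\,m and $A_c^{1/2}=1.7\cdot10^{-49}$. Here $\eta\log(1/A_c)\approx10^{-4}$, so the model is in the regime of the Corollary, which gives
\begin{equation}
\delta M_{\rm crit}\approx3\cdot10^{-98}M\approx2\cdot10^{-61}\,\mbox{kg},\qquad v_1\approx5\ \mbox{hours}.
\end{equation}
In the static solution $1-2m/r$ never falls below about $4\eta$, which might suggest that a mass of the order of $\eta M$ is needed for collapse. The actual threshold is more than ninety orders of magnitude lower. The reason is seen in (\ref{mono}): the deficit $w_v$ in the expansion of outgoing light keeps growing as $e^\sigma$ after the pulse has passed.

\paragraph*{Limits of the results.} The analysis is classical and spherically symmetric. The constants in Theorems 2 and 3 have not been made explicit, whereas Theorem 4 contains no unspecified constants. The threshold (\ref{crit}) refers to trapping before the core can react. The later fate of weaker pulses may depend on the model of the core. For massive and tachyonic flows we have proved linear instability, and the nonlinear outcome remains open.

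\section{Conclusion}

For any mixture of massive, null and tachyonic radial flows, the static solution has no horizon. For dilute flows the function $-g_{tt}$ reaches its minimum $K\eta^{-1/2}e^{-1/(2\eta)}$ at the radius $r_s\sqrt\eta$, both with relative error $O(\eta)$. The layer in which the flows stop the formation of the horizon also carries a growing mode, whose rate tends to $1/(4M)$ for every type of matter. For null flows ending on a core of the Planck type, a short ingoing pulse of mass slightly above $MA_c$ creates a trapped sphere outside the core, however the core responds. Thus, for null flows with galactic parameters, the absence of the horizon does not survive even an extremely weak spherical excess of infalling energy.

\end{document}
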